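# Beilinson–Parshin adeles by precomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brav and Konovalov proved that the skeletal filtration of a scheme of finite type over $\mathbb Z$ decomposes solid quasi-coherent sheaves into Beilinson–Parshin adeles. We give a short proof. A solid module is a functor on finite complexes of projective modules, and the unit is the identity functor. Localization to a stratum is *precomposition* with a classical product of completed localizations, and the adelic construction is *postcomposition* with the same functor. The adelic formula follows. So does a stronger form of the theorem: the vertices of the fracture cube preserve all limits and completions, with no boundedness hypothesis.

## Introduction

The simplest adelic decomposition is the pullback square

$$
\begin{array}{ccc}
\mathbb Z&\longrightarrow&\mathbb Q\\
\downarrow&&\downarrow\\
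\prod_p\mathbb Z_p&\longrightarrow&\mathbb Q\otimes\prod_p\mathbb Z_p .
\end{array}
$$

Parshin [P] and Beilinson [B] extended it to higher dimensions. Brav and Konovalov [BK] recovered the extension from a filtration of the Clausen–Scholze category $\mathrm{Mod}_{A_\blacksquare}$ of solid modules, for $A$ a ring of finite type over $\mathbb Z$ and of dimension $d$. The strata of their skeletal filtration give localization functors $L_0,\dots,L_d$, whose composites form a *fracture cube*.

This paper reproves their main theorem [BK, Theorem 2.3.1] in the following form. We write $\dim\mathfrak p=\dim A/\mathfrak p$, and ${}^\wedge(-)_{\mathfrak p}$ for localization followed by completion at $\mathfrak p$.

**Main theorem.** *The fracture cube is a limit cube. For $0\le k_0<\dots<k_m\le d$, its vertex $L=L_{k_0}\cdots L_{k_m}$ has the following properties.*

*(a) It preserves all limits and all colimits.*

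*(b) It commutes with the completion of any module at any ideal, and more generally at any specialization closed subset.*

*(c) It is right t-exact.*

*(d) Its value on $A$ is*

$$
LA\;\simeq\prod_{\dim\mathfrak p_m=k_m}{}^\wedge\Bigl(\cdots\prod_{\substack{\mathfrak p_1\supset\mathfrak p_2\\ \dim\mathfrak p_1=k_1}}{}^\wedge\Bigl(\prod_{\substack{\mathfrak p_0\supset\mathfrak p_1\\ \dim\mathfrak p_0=k_0}}{}^\wedge A_{\mathfrak p_0}\Bigr)_{\mathfrak p_1}\cdots\Bigr)_{\mathfrak p_m}.
$$

In [BK], products and completions are shown to be preserved for modules uniformly bounded above.

The proof is suggested by a reversal of order in (d): the index $k_0$ acts last on the left and first on the right. Regard a solid module $M$ as the functor $P\mapsto\operatorname{Hom}(P^\vee,M)$ on finite complexes of projective modules of possibly infinite rank. We show that

$$
L_kM\simeq M\circ\varphi_k,
$$

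where $\varphi_k$ is the functor $\prod_{\dim\mathfrak p=k}{}^\wedge(-)_{\mathfrak p}$ computed in ordinary modules. Precomposition preserves limits and colimits, and it reverses the order of composites.

The proof in [BK] has several stages. It uses the Hopkins–Neeman classification and Kan extensions to write completions as limits over posets of primes. It then identifies the strata with categories of ultrasolid modules, treats bounded products by axiom (AB6) and truncations, and runs an induction on auxiliary functors with support conditions. None of these stages is needed here. Our inputs are the basic properties of solid modules, textbook local cohomology, and the finite global dimension of $\mathbb Z[x_1,\dots,x_n]$.

Several ingredients are known. The description of solid abelian groups as functors on free abelian groups is due to Clausen [C], and the underlying duality appears in [S, Lecture VI] and [BK, §1.1]. Formula (3) below is the usual formula for Day convolution with a corepresentable functor [D]. The use of a polynomial ring to bound the projective amplitude of local cohomology is suggested in a remark in [BK, §1.6]. For ordinary modules, Lemma 2.2.1(i) is due to Nakamura and Yoshino [NY, §3], and its splitting is the one behind the Cousin complex [H, Ch. IV]. Adelic resolutions without solid modules are built in [NY, §7] and [BG]. What we add is the identity $L_kM\simeq M\circ\varphi_k$ and the deduction of the theorem from it.

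**Outline.** Section 1 describes solid modules as functors. Section 2 proves the main theorem, and Section 3 extends it to schemes. No result of [BK] is used. We do not revisit its application to adelic descent.

### Notation and conventions

Categories are $\infty$-categories, operations are derived, and grading is cohomological. The derived category of ordinary, or *discrete*, modules is $\mathrm{Mod}_A$. We write $\operatorname{Hom}$ for the mapping complex, an object of $\mathrm{Mod}_A$, and $\underline{\operatorname{Hom}}$ for the internal Hom of solid modules. We put $M^\vee=\underline{\operatorname{Hom}}(M,A)$.

As in [S], fix an uncountable strong limit cardinal $\kappa$. Ranks of free modules and index sets of the generators $\prod_IA$ are smaller than $\kappa$. Other limits and colimits are unrestricted. The proofs also apply to the union over all $\kappa$, with the cardinality bounds deleted.

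## 1. Solid algebra and functors

### 1.1. Background on solid modules

We use the following results of Clausen and Scholze [S, Lectures V–VIII].

* **(S1)** $\mathrm{Mod}_{A_\blacksquare}$ is the derived category of an abelian category with compact projective generators $\prod_IA$. In particular, products are t-exact, and these generators generate the connective part under colimits.
* **(S2)** It is closed symmetric monoidal, and $\mathrm{Mod}_A$ embeds in it by a fully faithful, colimit preserving, symmetric monoidal functor.
* **(S3)** The canonical maps $\prod_IA\otimes\prod_JA\to\prod_{I\times J}A$ and $\bigoplus_IA\to(\prod_IA)^\vee$ are isomorphisms.

### 1.2. Idempotents and completions

In a closed symmetric monoidal stable category, call a fibre sequence $e\to 1\to u$ *idempotent* if $e\otimes u=0$. The following facts are formal (cf. [BF, §3]).

* **(I1)** The object $u$ is an idempotent algebra. Its modules form the full subcategory
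$$\mathcal K=\{M: e\otimes M=0\}=\{M:\underline{\operatorname{Hom}}(e,M)=0\}.$$
Hence $e\otimes-$ and $\underline{\operatorname{Hom}}(e,-)$ invert the same maps. Also, $\mathcal K$ is stable under limits, and under $N\otimes-$ and $\underline{\operatorname{Hom}}(N,-)$ for every $N$.
* **(I2)** The functor $u\otimes-$ is the localization onto $\mathcal K$. The functor $\underline{\operatorname{Hom}}(e,-)$ is the localization onto the right orthogonal of $\mathcal K$, and its unit has fibre $\underline{\operatorname{Hom}}(u,-)$, which takes values in $\mathcal K$.

For $Z=V(f_1,\dots,f_r)$ and a specialization closed subset $T\subseteq\operatorname{Spec}A$, put

$$
\Gamma_Z=\bigotimes_i\operatorname{fib}(A\to A[1/f_i]),\qquad
\Gamma_T=\operatorname*{colim}_{Z\subseteq T}\Gamma_Z,\qquad
Q_T=\operatorname{cof}(\Gamma_T\to A).
$$

Thus $\Gamma_T$ is the local cohomology of $A$ with supports in $T$. It is also computed by the sections supported in $T$ of an injective resolution of $A$. The displayed formulas give

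$$
\Gamma_T\otimes\Gamma_{T'}\simeq\Gamma_{T\cap T'},\qquad \Gamma_T\otimes A_{\mathfrak p}=0\quad\text{for }\mathfrak p\notin T.
$$

In particular, $\Gamma_T\to A\to Q_T$ is idempotent.

The completion of a solid module $M$ at $T$ is $\underline{\operatorname{Hom}}(\Gamma_T,M)$. We put $M_{\mathfrak p}=A_{\mathfrak p}\otimes M$ and ${}^\wedge M_{\mathfrak p}=\underline{\operatorname{Hom}}(\Gamma_{V(\mathfrak p)},M_{\mathfrak p})$.

### 1.3. Solid modules as functors

Let $\mathcal P\subset\mathrm{Mod}_A$ be the thick subcategory generated by the free modules.

**Lemma 1.3.1.** *The category $\mathcal P$ is closed under $\otimes$ and $\operatorname{Hom}$, and contains every $\Gamma_T$ and $Q_T$.*

*Proof.* Choose a surjection $B=\mathbb Z[x_1,\dots,x_n]\to A$. Since $B$ has finite global dimension, $A\otimes_BN$ lies in $\mathcal P$ for every bounded complex $N$ with cohomology of cardinality less than $\kappa$. For the same reason $A$ is a perfect $B$-module, so $A\otimes_B-$ preserves products.

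Closure under $\otimes$ and $\operatorname{Hom}$ can be checked on free modules. It is clear for $\otimes$, and

$$
\operatorname{Hom}\Bigl(\bigoplus_IA,\bigoplus_JA\Bigr)\simeq A\otimes_B\prod_I\bigoplus_JB .
$$

The product is an ordinary $B$-module, of cardinality less than $\kappa$ because $\kappa$ is a strong limit.

Finally, view $T$ as a subset of $\operatorname{Spec}B$. Then $\Gamma_T\simeq A\otimes_BR\Gamma_T(B)$. The complex $R\Gamma_T(B)$ has countable cohomology, and it is bounded because $B$ has a finite injective resolution. So $\Gamma_T$, and hence $Q_T$, lies in $\mathcal P$. ∎

For $P,R\in\mathcal P$, the canonical maps

$$
P\to P^{\vee\vee},\qquad P^\vee\otimes R^\vee\to(P\otimes R)^\vee \tag{1}
$$

are isomorphisms, since for free modules this is (S3). Hence $\operatorname{Hom}(P^\vee,R^\vee)\simeq\operatorname{Hom}(R,P)$. So $P\mapsto P^\vee$ identifies $\mathcal P^{\mathrm{op}}$ with the thick subcategory generated by the $\prod_IA$, which is the category of compact objects. For a solid module $M$, set

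$$
M(P)=\operatorname{Hom}(P^\vee,M).
$$

By compact generation, $M\mapsto M(-)$ is a fully faithful embedding into functors from $\mathcal P$ to spectra, and limits and colimits of solid modules are computed pointwise. Note that $A(P)\simeq P$.

**Proposition 1.3.2.** *For $G,P\in\mathcal P$, $N\in\mathrm{Mod}_A$ and $M\in\mathrm{Mod}_{A_\blacksquare}$, there are natural isomorphisms*

$$
\underline{\operatorname{Hom}}(G^\vee,M)(P)\simeq M(G\otimes P), \tag{2}
$$

$$
(G^\vee\otimes M)(P)\simeq M(\operatorname{Hom}(G,P)), \tag{3}
$$

$$
\underline{\operatorname{Hom}}(N,M)(P)\simeq\operatorname{Hom}(N,M(P)),\qquad (N\otimes M)(P)\simeq N\otimes M(P). \tag{4}
$$

*Proof.* Formula (2) follows from adjunction and (1).

The right side of (3) is defined by Lemma 1.3.1. Both sides preserve colimits in $M$, so it suffices to identify them naturally on compact objects $M=R^\vee$. There, by (1), the formula is the ordinary adjunction

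$$
\operatorname{Hom}(G\otimes R,P)\simeq\operatorname{Hom}(R,\operatorname{Hom}(G,P)).
$$

The first formula in (4) is adjunction. For the second, the canonical map $N\otimes M(P)\to(N\otimes M)(P)$ is invertible for $N=A$, and both sides preserve colimits in $N$. ∎

## 2. The skeletal filtration

### 2.1. The strata and the cube

We recall the construction of [BK]. Let $S_k=\{\mathfrak p:\dim\mathfrak p\le k\}$, and abbreviate $\Gamma_k=\Gamma_{S_k}$ and $Q_k=Q_{S_k}$. By Lemma 1.3.1 and (1), the dual sequence $Q_k^\vee\to A\to\Gamma_k^\vee$ is idempotent. The algebra $\Gamma_k^\vee$ is the completion of $A$ at $S_k$, denoted $A^\sim_{S_k}$ in [BK].

Let $\mathcal Z_k$ be the category of solid $\Gamma_k^\vee$-modules. Since $Q_k\simeq Q_k\otimes Q_{k-1}$, these categories form a chain, the *skeletal filtration*:

$$
0=\mathcal Z_{-1}\subset\mathcal Z_0\subset\dots\subset\mathcal Z_d=\mathrm{Mod}_{A_\blacksquare}.
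$$

The $k$-th stratum consists of the objects of $\mathcal Z_k$ that are right orthogonal to $\mathcal Z_{k-1}$, and $L_k$ is the localization onto it. By (I1), the functor $\underline{\operatorname{Hom}}(Q_{k-1}^\vee,-)$ preserves $\mathcal Z_k$. So (I2) gives

$$
L_kM=\underline{\operatorname{Hom}}(Q_{k-1}^\vee,\ \Gamma_k^\vee\otimes M). \tag{5}
$$

The units $\mathrm{id}\to L_k$ assemble into the fracture cube $\{k_0<\dots<k_m\}\mapsto L_{k_0}\cdots L_{k_m}$, whose initial vertex is the identity.

### 2.2. Completed localizations

For a solid module $M$, put

$$
\Phi_kM=\underline{\operatorname{Hom}}(\Gamma_k,\ Q_{k-1}\otimes M).
$$

**Lemma 2.2.1.** *Let $\mathfrak p$ range over the primes of dimension $k$.*

*(i) There is a natural isomorphism $\Phi_kM\simeq\prod_{\mathfrak p}{}^\wedge M_{\mathfrak p}$.*

*(ii) For any prime $\mathfrak q$, the functor ${}^\wedge(-)_{\mathfrak q}$ inverts the projection $\prod_{\mathfrak p}{}^\wedge M_{\mathfrak p}\to\prod_{\mathfrak p\supseteq\mathfrak q}{}^\wedge M_{\mathfrak p}$.*

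*Proof.* (i) Write $Q=Q_{k-1}$. Since $\mathfrak p\notin S_{k-1}$, we have $Q_{\mathfrak p}\simeq A_{\mathfrak p}$, which gives a map $Q\to A_{\mathfrak p}$. We claim that the maps

$$
\bigoplus_{\mathfrak p}\Gamma_{V(\mathfrak p)}\otimes Q\to\Gamma_k\otimes Q,\qquad
\Gamma_{V(\mathfrak p)}\otimes Q\to\Gamma_{V(\mathfrak p)}\otimes A_{\mathfrak p} \tag{6}
$$

are isomorphisms.

Take an injective resolution of $A$. Its terms are direct sums of injective hulls $E(A/\mathfrak r)$, with $\mathfrak r$ prime. Each $E(A/\mathfrak r)$ is an $A_{\mathfrak r}$-module whose nonzero elements have support $V(\mathfrak r)$ [M, §18]. Therefore

$$
\Gamma_T\otimes Q\simeq\operatorname{cof}(\Gamma_{T\cap S_{k-1}}\to\Gamma_T)
$$

is represented by the subquotient formed by the summands with $\mathfrak r\in T\setminus S_{k-1}$. Now $S_k\setminus S_{k-1}$ is the disjoint union of the sets $V(\mathfrak p)\setminus S_{k-1}=\{\mathfrak p\}$. So the first map in (6) is a termwise isomorphism. The second is the localization at $\mathfrak p$ of a complex of $A_{\mathfrak p}$-modules, and the claim follows.

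By (I1), $\underline{\operatorname{Hom}}(Q,Q\otimes M)\simeq Q\otimes M$. Applying $\underline{\operatorname{Hom}}(-,Q\otimes M)$ to the first map in (6) therefore gives

$$
\Phi_kM\simeq\prod_{\mathfrak p}\underline{\operatorname{Hom}}(\Gamma_{V(\mathfrak p)},Q\otimes M).
$$

By the second map in (6), the functor $\Gamma_{V(\mathfrak p)}\otimes-$ inverts $Q\otimes M\to M_{\mathfrak p}$. By (I1), so does $\underline{\operatorname{Hom}}(\Gamma_{V(\mathfrak p)},-)$. Thus the factor indexed by $\mathfrak p$ is ${}^\wedge M_{\mathfrak p}$.

(ii) Let $\mathcal K$ be the category in (I1) for $e=\Gamma_{V(\mathfrak q)}$, that is, the kernel of completion at $\mathfrak q$. If $\mathfrak p\not\supseteq\mathfrak q$, then $A_{\mathfrak p}\in\mathcal K$. By the stability properties in (I1), $\mathcal K$ contains each such ${}^\wedge M_{\mathfrak p}$, their product, and the localization of that product at $\mathfrak q$. ∎

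### 2.3. Proof of the main theorem

Let $\varphi_kN=\operatorname{Hom}(\Gamma_k,Q_{k-1}\otimes N)$ be the discrete counterpart of $\Phi_k$. It preserves $\mathcal P$ by Lemma 1.3.1. Apply (2) and then (3) to formula (5), and apply (4) to the definition of $\Phi_k$. We obtain, naturally in $M$ and $P$,

$$
(L_kM)(P)\simeq M(\varphi_kP),\qquad(\Phi_kM)(P)\simeq\varphi_k(M(P)). \tag{7}
$$

*Proof of (a).* Limits and colimits are computed pointwise, so precomposition with $\varphi_k$ preserves them.

*Proof of (d).* Since $A(P)\simeq P$, formula (7) gives, naturally in $P$,

$$
(L_{k_0}\cdots L_{k_m}A)(P)\;\simeq\;\varphi_{k_m}\cdots\varphi_{k_0}P\;\simeq\;(\Phi_{k_m}\cdots\Phi_{k_0}A)(P).
$$

Hence $LA\simeq\Phi_{k_m}\cdots\Phi_{k_0}A$ as solid modules. Lemma 2.2.1(i) writes this as an iterated product of completed localizations. Part (ii), applied from the outside in, restricts the products to $\mathfrak p_i\supset\mathfrak p_{i+1}$.

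*Proof of (b).* By (5), $L$ is a composite of functors of the form $H\otimes-$ and $\underline{\operatorname{Hom}}(H,-)$. So there are canonical maps

$$
N\otimes LM\to L(N\otimes M),\qquad L\,\underline{\operatorname{Hom}}(N,M)\to\underline{\operatorname{Hom}}(N,LM). \tag{8}
$$

They are invertible for $N=A$. By (a), the class of $N$ for which they are invertible is closed under shifts and colimits, so it contains $\mathrm{Mod}_A$. Take $N=\Gamma_T$ in the second map.

*Proof of (c).* By (a) and (S1), it suffices to show that

$$
L_k\prod_IA\simeq\prod_I\prod_{\dim\mathfrak p=k}{}^\wedge A_{\mathfrak p}
$$

is connective. Products are t-exact, and completion at $\mathfrak p$ is a composite of completions at single elements $f$. The object $\Gamma_{V(f)}$ is represented by the complex of free modules

$$
A\oplus A[t]\to A[t],\qquad(a,g)\mapsto a+(1-ft)g,
$$

in degrees $0$ and $1$. So the completion of $M$ at $f$ is the cofibre of a map between products of copies of $M$. It is connective whenever $M$ is.

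*The cube is a limit cube.* This is the usual fracture argument (cf. [AB]). The total fibre of the cube is $F_0\cdots F_d$, where $F_k=\operatorname{fib}(\mathrm{id}\to L_k)$. For $M\in\mathcal Z_k$, formula (5) and (I2) give

$$
F_kM\simeq\underline{\operatorname{Hom}}(\Gamma_{k-1}^\vee,M)\in\mathcal Z_{k-1}.
$$

So the total fibre takes values in $\mathcal Z_{-1}=0$. ∎

## 3. Globalization

Let $X$ be a scheme of finite type over $\mathbb Z$, of dimension $d$. We use two standard properties of solid sheaves [S, Theorem 9.8 and Lecture XI].

* The category $\mathrm{QCoh}(X_\blacksquare)$ is the limit of the categories $\mathrm{Mod}_{A_\blacksquare}$ over the affine opens $\operatorname{Spec}A\subseteq X$.
* Restriction to an open is symmetric monoidal, preserves colimits, and has a left adjoint satisfying the projection formula. It therefore also preserves limits and $\underline{\operatorname{Hom}}$.

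A sheaf is *connective* if its restrictions to affine opens are.

For a point $\mathfrak p\in X$, let $V(\mathfrak p)$ be its closure and $\dim\mathfrak p=\dim V(\mathfrak p)$. Read $\mathfrak p\supseteq\mathfrak q$ as $\mathfrak p\in V(\mathfrak q)$. Replace $A_{\mathfrak p}$ by the pushforward $\mathcal O_{\mathfrak p}$ of the structure sheaf of $\operatorname{Spec}\mathcal O_{X,\mathfrak p}$, and let $\Gamma_T\in\mathrm{QCoh}(X)$ be the local cohomology of $\mathcal O_X$. Define $Q_k$, $L_k$ and $\Phi_k$ by the same formulas as before.

An integral scheme of finite type over $\mathbb Z$ has the same dimension as each of its nonempty opens. Hence $S_k$, $L_k$ and $\Phi_k$ restrict to their counterparts on any affine open $U$. Both functors vanish on $U$ when $k>\dim U$.

The following statement contains [BK, Theorem 3.2.1].

**Theorem 3.1.** *On $\mathrm{QCoh}(X_\blacksquare)$, the fracture cube is a limit cube, and its vertices satisfy (a), (b) and (c). Formula (d) holds with $A$ replaced by any perfect complex $\mathcal E$, the products being taken over points of $X$.*

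*Proof.* The first sentence can be checked on affine opens. So can the invertibility of the maps (8) for $N\in\mathrm{QCoh}(X)$, which gives

$$
L_k\Phi_l\simeq\Phi_lL_k\qquad\text{for all }k,l.
$$

The map $Q_{k-1}\to Q_{k-1}^{\vee\vee}$ is invertible on affine opens by (1). Hence

$$
L_k\mathcal O_X=\underline{\operatorname{Hom}}(Q_{k-1}^\vee,\Gamma_k^\vee)\simeq\underline{\operatorname{Hom}}(\Gamma_k,Q_{k-1}^{\vee\vee})\simeq\Phi_k\mathcal O_X .
$$

Tensoring with the dualizable object $\mathcal E$ gives $L_k\mathcal E\simeq\Phi_k\mathcal E$. Therefore

$$
L_{k_0}\cdots L_{k_m}\mathcal E\;\simeq\;\Phi_{k_m}L_{k_0}\cdots L_{k_{m-1}}\mathcal E\;\simeq\;\cdots\;\simeq\;\Phi_{k_m}\cdots\Phi_{k_0}\mathcal E .
$$

It remains to see that Lemma 2.2.1 holds on $X$. The projection formula gives $\Gamma_T\otimes\mathcal O_{\mathfrak p}=0$ for $\mathfrak p\notin T$. The maps (6) are invertible on each affine open $U$, where the terms with $\mathfrak p\notin U$ vanish and the others are the affine ones. The rest of the proof of the lemma uses only these two facts and (I1). ∎
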